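\documentclass[aps,preprint,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\U}{{\cal U}}
\newcommand{\Abs}{\mathop{\rm Abs}}
\newcommand{\Real}{\mathop{\rm Re}}
\newcommand{\cJ}{{\cal J}}
\begin{document}

\title{The allowed unparticle effects in photon-photon scattering}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Unparticle effects in elastic photon-photon scattering have been computed for
one spin-0 and one spin-2 operator. We treat a scale-invariant sector with any
number of operators, in any Lorentz representation, coupled to photon pairs in
any way. We determine which leading amplitudes are compatible with crossing,
positivity and twice-subtracted dispersion relations. Spin-0 exchange is
restricted only by positivity. The leading exchange of nonzero spin must have
spin 2 and must include the coupling to the photon stress tensor. Its
helicity-flip couplings vanish for scaling dimension $D\le3$. For $D>3$ they
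obey one closed-form inequality, which does not depend on contact interactions
or on the cutoff. Explicit amplitudes fill the interior of the allowed region,
so the inequality is optimal. In particular, the spin-2 absorption cross section
for equal helicities is at most $(D-2)(D-3)/[3D(D-1)]$ times that for opposite
helicities.
\end{abstract}

\maketitle

\section{Introduction}

Georgi \cite{Georgi} proposed that heavy messengers may couple the standard
model (SM) to a hidden sector that is scale invariant at low energy. An operator
of dimension $d$ in such a sector creates a gapless continuum, called an
unparticle, whose propagator is proportional to $(-P^2)^{d-2}$
\cite{Georgi2,CKY}. Photon-photon scattering is a natural place to look for it,
because the SM amplitude starts at one loop.

Chang, Cheung and Yuan \cite{CCY} computed $\gamma\gamma\to\gamma\gamma$ for the
two couplings $F_{\mu\nu}F^{\mu\nu}O_\U$ and
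$F_{\mu\alpha}F^\alpha{}_\nu O_\U^{\mu\nu}$. The spin-0 case was also studied in
Refs.~\cite{Cakir,Kikuchi}, and both cases were applied to the LHC in
Ref.~\cite{Sahin}. These calculations select one operator at a time. They also
omit the contact interactions that, as Grinstein, Intriligator and Rothstein
stressed \cite{GIR}, generically accompany unparticle exchange. A hidden sector
has infinitely many operators in many Lorentz representations, and it has
remained open which of them can produce the leading signal.

In this work we answer that question, allowing arbitrary contact terms. Besides
spin-0 exchange, the leading amplitude is a spin-2 exchange with four
coefficients $N,W,X,Y$. The spin-2 amplitude of Ref.~\cite{CCY} is the case
$W=X=Y=0$. We show that causality confines these coefficients to the region
(\ref{main}) below. We also show that every interior point of the region belongs
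to an amplitude that satisfies all our assumptions.

Dispersive bounds \cite{Adams} on photon scattering have been developed for
contact terms and for isolated resonances \cite{HMRV,HHKMP}. Camanho {\it et al.}
\cite{CEMZ} showed that causality limits helicity-flip couplings to the graviton
in terms of the mass of higher-spin states, and that exchanges of spin above two
need an infinite tower. Closest to our statement about spins is the recent work
of Huang, Lindwasser and Tsai \cite{HLT}. Extending Ref.~\cite{BG}, they order
the masses at which different spins and helicities first appear in photon
scattering. They assume finitely many isolated levels below the cutoff, which
excludes an unparticle. In the gapless problem the masses are replaced by scaling
dimensions, and the bound on the couplings becomes a pure number. Our method
builds on the impact-parameter smearing of Ref.~\cite{CMRS} and on the Tauberian
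analysis of the graviton pole in Ref.~\cite{HZ}. A different unitarity limit on
unparticles, on the energy range of conformal invariance, was given in
Ref.~\cite{DS}.

Section II gives the amplitudes, states the assumptions and derives the sum rules
at large impact parameter. Section III proves the classification, shows that it
is optimal and draws its consequences. Section IV concludes.

\section{Photon-photon scattering}

\subsection{Amplitudes}

Following Ref.~\cite{HHKMP}, let $\Phi_1,\dots,\Phi_5$ be the amplitudes for
$++\to++$, $++\to--$, $+-\to+-$, $+-\to-+$ and $++\to+-$. Crossing gives
\begin{equation}
\Phi_1(s,t,u)=\Phi_1(s,u,t)=\Phi_3(u,t,s)=\Phi_4(t,s,u),
\qquad \Phi_2,\ \Phi_5\ \text{totally symmetric}.
\label{cross}
\end{equation}
The amplitude $\Phi_1$ carries a kinematic factor $s^2$, and $\Phi_5$ a factor
$stu$. We do not assume parity. Reversing all helicities turns $\Phi_{2,5}$ into
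$\bar\Phi_{2,5}$, which have complex conjugate couplings. The angular
distribution is
\begin{equation}
\frac{d\sigma}{d\cos\theta}=\frac{1}{64\pi s}\left[
\frac{|\Phi_1|^2+|\Phi_3|^2+|\Phi_4|^2}{2}
+\frac{|\Phi_2|^2+|\bar\Phi_2|^2}{4}+|\Phi_5|^2+|\bar\Phi_5|^2\right],
\label{dsigma}
\end{equation}
where each $\Phi_i$ is the sum of its SM, contact and unparticle parts.

Write $\Abs$ for the $s$-channel discontinuity divided by $2i$. In terms of
Wigner functions of $z=\cos\theta=(t-u)/s$,
\begin{gather}
\Abs\Phi_1=\sum_J\alpha_Jd^J_{00},\qquad
\Abs\Phi_2=\sum_J\xi_Jd^J_{00},\qquad
\Abs\Phi_5=\sum_J\upsilon_Jd^J_{02},\nonumber\\
\Abs\Phi_3=\sum_J\beta_Jd^J_{22},\qquad
\Abs\Phi_4=\sum_J(-1)^J\beta_Jd^J_{2,-2}.
\label{pw}
\end{gather}
Each of these Wigner functions is a polynomial of degree exactly $J$ in $z$. In a
$CPT$ self-conjugate basis, an intermediate state is produced from $++$, $--$ and
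$+-$ with amplitudes $w$, $w^*$ and $v$, where $v$ is real. Unitarity therefore
implies the positivity condition
\begin{equation}
(\alpha_J,\beta_J,\xi_J,\upsilon_J)=\sum_{\rm states}(|w|^2,\,v^2,\,w^2,\,vw),
\label{pos}
\end{equation}
with $w=0$ for odd $J$ and $v=0$ for $J<2$. For $\beta_J>0$ this is equivalent to
\begin{equation}
\alpha_J-|\upsilon_J|^2/\beta_J\ \ge\ |\xi_J-\upsilon_J^2/\beta_J| .
\label{pos2}
\end{equation}

Now let hidden operators of definite dimension couple to arbitrary local
bilinears of the photon field strength. As in Ref.~\cite{CCY}, we work to second
order in these couplings. The absorptive part at small $s$ is then a sum of
two-point functions contracted with pairs of vertices. Rotational invariance
decomposes each term into finitely many spins $J$. Scale invariance makes each
coefficient a power $s^{D'}$, where $D'+4$ is the mean dimension of the two
vertices. This argument covers both scale-invariant and conformal propagators.
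Define
\begin{equation}
\Delta_\gamma(x)=-\frac{\pi(-x)^\gamma}{\sin\pi\gamma}
=\Gamma(1+\gamma)\Gamma(-\gamma)(-x)^\gamma ,
\end{equation}
and $\Delta_\gamma(x)=-x^\gamma\log(-x)$ for integer $\gamma$. Then
$x\Delta_\gamma(x)=\Delta_{\gamma+1}(x)$, and
$\Abs\Delta_\gamma(s)=\pi s^\gamma$. Up to contact terms, all contributions with
given $D'$ and $J$ add up to
\begin{align}
\Phi_1&=\alpha\,\Delta_{D'}(s)\,d^J_{00}\Big(\frac{t-u}{s}\Big)
+\beta\Big[\Delta_{D'}(t)\,d^J_{22}\Big(\frac{u-s}{t}\Big)
+(t\leftrightarrow u)\Big],\nonumber\\
\Phi_2&=\xi\sum_{\rm cyc}\Delta_{D'}(s)\,d^J_{00}\Big(\frac{t-u}{s}\Big),\qquad
\Phi_5=\upsilon\sum_{\rm cyc}\Delta_{D'}(s)\,d^J_{02}\Big(\frac{t-u}{s}\Big),
\label{exch}
\end{align}
with constants $\alpha,\beta,\xi,\upsilon$. We call this an \emph{exchange of
degree $D'$ and spin $J$}. For an operator of dimension $d$, the two couplings of
Ref.~\cite{CCY} have $D'=d$. So does $F_{\mu\nu}F_{\rho\sigma}O_\U^{\mu\nu\rho\sigma}$,
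where $O_\U$ has the symmetries of the Weyl tensor; it has $J=2$ and $\beta=0$. A
symmetric traceless operator of rank $\ell$ coupled to the conserved photon
current of spin $\ell$ has $J=\ell$ and $D'=d+\ell-2$.

The spectral densities of $\Phi_1/s^2$ behave at threshold as
$\alpha s^{D'-J-2}$ and $\beta t^{D'-J}$. They must be integrable, so
\begin{equation}
D'>J+1\quad\text{if }\alpha\ne0,\qquad D'>J-1\quad\text{if }\beta\ne0 .
\label{integrable}
\end{equation}
For the scalar and Weyl-type operators these are the familiar limits $d>1$ and
$d>3$ \cite{Mack}.

\emph{From now on, $D$ is the lowest degree of an exchange with $J\ge2$.} We
parameterize the spin-2 exchange of degree $D$ by
$(\alpha,\beta,\xi,\upsilon)=(W/6,N,X/6,Y/\sqrt6)$. With
$\Delta\equiv\Delta_{D-2}$, and including a spin-0 exchange of degree $D_0$,
\begin{align}
\Phi_1&=a\,\Delta_{D_0}(s)+W\Big(\frac{s^2}{6}-tu\Big)\Delta(s)
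+Ns^2\big[\Delta(t)+\Delta(u)\big],\nonumber\\
\Phi_2&=\sum_{\rm cyc}\Big[a'\Delta_{D_0}(s)+X\Big(\frac{s^2}{6}-tu\Big)\Delta(s)\Big],
\qquad \Phi_5=Y\sum_{\rm cyc}tu\,\Delta(s).
\label{lead}
\end{align}
In the $t$-channel, $N$ preserves both helicities, $Y$ flips one, and $W$ and $X$
flip both. In the notation of Ref.~\cite{CCY}, its two squared matrix elements
follow from Eqs.~(\ref{dsigma}) and (\ref{lead}) by keeping only
$a=a'=2\lambda_0^2A_{d}/(\pi\Lambda_\U^{2d})$, or only
$N=\lambda_2^2A_{d}/(2\pi\Lambda_\U^{2d})$.

The lowest exchange in a partial wave dominates it as $s\to0$, so it obeys
Eq.~(\ref{pos}) by itself. Hence $N,W\ge0$, $|Y|^2\le NW$, $|X|\le W$, and, for
$N>0$,
\begin{equation}
W-|Y|^2/N\ \ge\ |X-Y^2/N| .
\label{gram}
\end{equation}

\subsection{Dispersion relations}

Choose a point $s_0>0$ in the low-energy region and use units in which $s_0=1$.
With $\nu=s+t/2$, define for $k\ge2$
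\begin{equation}
B^i_k(t)=\frac{1}{2\pi i}\oint_{|\nu|=1+t/2}\frac{d\nu}{\nu^{k+1}}\,\Phi_i .
\label{arc}
\end{equation}
We make three assumptions.

\begin{itemize}
\item[(A1)] Crossing (\ref{cross}) and positivity (\ref{pos}) hold at all
energies.
\item[(A2)] For $-q_0^2\le t<0$, with some $q_0\le1/2$, the amplitudes are
analytic off the real $s$ axis and are $o(s^2)$ at large $|s|$. If $D>2$, the
forward dispersion integral also converges:
$\sum_J\int_1^\infty ds\,(\alpha_J+\beta_J)/s^3<\infty$.
\item[(A3)] At low energy the amplitudes are sums of exchanges obeying
Eq.~(\ref{integrable}), finitely many below any given degree, and of regular
terms. The regular terms are contact interactions and loops of massive particles,
such as the one-loop SM amplitude. This expansion is asymptotic for the
absorptive parts as $s\to0$, and under the integral (\ref{arc}) as $t\to0^-$.
\end{itemize}

The regular terms and the $s$- and $u$-channel exchanges contribute to $B^i_k$
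functions that are analytic at $t=0$. A $t$-channel exchange is a polynomial of
degree $J$ in $\nu$. It contributes a multiple of $\Delta_{D'-k}(t)$ for $k\le J$,
and nothing for $k>J$. For $k=J$ the multiple is nonzero in $B^1_J$, $B^4_J$,
$B^2_J$ or $B^5_J$ when $\beta$, $\alpha$, $\xi$ or $\upsilon$, respectively, is
nonzero.

In the rest of this section $D>2$. Opening the contour gives
\begin{equation}
B^i_k(t)=\frac1\pi\int_1^\infty
\frac{\Abs\Phi_i+(-1)^k\Abs\Phi_{i'}}{(s+t/2)^{k+1}}\,ds ,
\label{disp}
\end{equation}
where $1'=3$, $3'=1$ and $i'=i$ otherwise. Introduce the impact parameter, the
positive measures and the kernels
\begin{equation}
b=\frac{2J}{\sqrt s},\qquad
d\mu_k=\frac{\alpha_J+\beta_J}{\pi s^{k+1}}\,ds,\qquad
K(t)=\Big(1+\frac{t}{2s}\Big)^{-k-1}d^J_{\lambda\lambda'}\Big(1+\frac{2t}{s}\Big).
\end{equation}
Integration with $\mu_k$ includes the sum over $J$. The measures are finite and
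$\mu_k\le\mu_2$. Since $|\xi_J|,|\upsilon_J|\le\alpha_J+\beta_J$, every $B^i_k$ is
a sum of integrals of kernels against measures bounded by $\mu_k$.

Let $n=|\lambda-\lambda'|\in\{0,2,4\}$, and let $\cJ_n$ be the Bessel function. A
kernel vanishes to order $t^{n/2}$ at $t=0$ and has two further properties:
\begin{equation}
|\partial_t^jK|\le C_j(1+b)^{2j},\qquad
\lim_{q\to0}\ \sup_{s\ge1,\,J}\big|K(-q^2)-\cJ_n(qb)\big|=0 .
\label{kernel}
\end{equation}
The first follows by iterating Markov's inequality, which says that a polynomial
of degree $J$ bounded by $1$ on $[-1,1]$ has derivative at most $J^2$ there.

For the second, note that $\theta\to0$ and $J\theta/(qb)\to1$ uniformly as
$q\to0$. With $x=\sin^2(\theta/2)$ and $n'=|\lambda+\lambda'|$, the function
$d^J_{\lambda\lambda'}$ equals
$x^{n/2}(1-x)^{n'/2}P^{(n,n')}_{J-(n+n')/2}(1-2x)$ times a factor that tends to
$1$ at large $J$. If $J\theta\ge T$, both functions in Eq.~(\ref{kernel}) are
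$O(T^{-1/2})$ (Theorem 7.32.2 of Ref.~\cite{Szego}). If $J\theta\le T$ and $J$ is
large, they agree by the Mehler--Heine formula (Theorem 8.1.1 there). If $J$ is
bounded, both tend to $\delta_{n0}$. Taking $T$ large proves the claim.

\subsection{Sum rules at large impact parameter}

We remove the contact terms by smearing in $t$. Fix an integer $m\ge2$ larger
than the exponent $\gamma$ under study. We use two test functions,
\begin{equation}
\varphi(b)=(1-e^{-b^2})^m\quad(n=0),\qquad
\varphi(b)=b^{2m}e^{-b^2}\quad(n=0,2,4).
\label{test}
\end{equation}
Each can be written as $\varphi(b)=\int_0^\infty d\sigma(q)\,\cJ_n(qb)$, where
$\sigma$ is a real measure with Gaussian decay. For the first, $\sigma$ is a point
mass at $q=0$ plus Gaussians. For the second, the inverse Hankel transform is a
polynomial times $e^{-q^2/4}$. Because $\varphi=O(b^{2m})$, the measure $\sigma$
annihilates $q^{2j}$ for $n/2\le j<m$. Define
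\begin{equation}
L_R[F]=\int_{q\le q_0R}d\sigma(q)\,F(-q^2/R^2).
\end{equation}
The truncation changes the moments of $\sigma$ by amounts exponentially small
in $R$.

Let $\gamma>0$, with $\gamma>1$ if $n=4$. Suppose a bounded function $B(t)$ equals
a polynomial divisible by $t^{n/2}$, plus $A\Delta_\gamma(t)+o(|t|^\gamma)$. Then
\begin{equation}
\lim_{R\to\infty}R^{2\gamma}L_R[B]=A\,c_nI_\gamma,\qquad
I_\gamma=2^{2\gamma+1}\Gamma(1+\gamma)^2\int_0^\infty\frac{\varphi(b)\,db}{b^{2\gamma+1}}>0,
\label{mellin}
\end{equation}
where
\begin{equation}
c_n=\frac{\Gamma(-\gamma)\,\Gamma(1+\gamma+n/2)}{\Gamma(1+\gamma)\,\Gamma(n/2-\gamma)}:
\qquad c_0=1,\quad c_2=-\frac{\gamma+1}{\gamma},\quad
c_4=\frac{(\gamma+1)(\gamma+2)}{\gamma(\gamma-1)} .
\label{cn}
\end{equation}
Indeed, the polynomial drops out, and dominated convergence removes the
remainder. To evaluate $\int d\sigma\,\Delta_\gamma(-q^2)$, insert
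$\varphi=\int d\sigma\,\cJ_n$ in $I_\gamma$. Subtract from $\cJ_n$ its Taylor terms
of order below $2\gamma$, which $\sigma$ annihilates, and use Weber's integral
\[
\int_0^\infty\frac{db}{b^{2\gamma+1}}\big[\cJ_n(qb)-\text{Taylor terms}\big]
=\frac{q^{2\gamma}\,\Gamma(n/2-\gamma)}{2^{2\gamma+1}\,\Gamma(1+\gamma+n/2)} .
\]
Integer $\gamma$ follows by continuity, because the pole of $\Delta_\gamma$
multiplies a power that $\sigma$ annihilates.

\medskip\noindent\textbf{Lemma.} \emph{Let $\gamma>0$.}
\begin{itemize}
\item[(i)] \emph{Suppose $k$ is even and $B^1_k$ is a polynomial plus
$A\Delta_\gamma+o(|t|^\gamma)$, possibly with $A=0$. Then
$\mu_k(b>R)=O(R^{-2\gamma})$. Moreover, for a kernel and a test function with the
same $n$,}
\begin{equation}
R^{2\gamma}\int d\mu_k\,\big|L_R[K]-\varphi(b/R)\big|\to0 .
\label{replace}
\end{equation}
\item[(ii)] \emph{Suppose $\mu_k(b>R)=O(R^{-2\gamma})$ for some $k\ge2$. Then no
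$B^i_k$ has a leading nonanalytic term $\Delta_{\gamma'}$ with $\gamma'<\gamma$.}
\end{itemize}

\noindent\emph{Proof.} (i) Let $E_R=L_R[K]-\varphi(b/R)$. The second property in
Eq.~(\ref{kernel}) and dominated convergence give $|E_R|\le\delta(R)$ uniformly in
$s$ and $J$, with $\delta(R)\to0$. The first property, Taylor's theorem and the
vanishing moments of $\sigma$ give
\begin{equation}
|L_R[K]|+|\varphi(b/R)|\le C\min\big\{1,\,[(1+b)/R]^{2m}\big\}.
\label{taylor}
\end{equation}
Put $V(R)=\sup_{0<r\le R}r^{2\gamma}\mu_k(b>r)$, which is finite. Split the
integral at $b=\epsilon R$ with $\epsilon<1$. Use $\delta(R)$ above this point,
and Eq.~(\ref{taylor}) with an integration by parts below it. The result is
\begin{equation}
R^{2\gamma}\int d\mu_k\,|E_R|\le
V(R)\big[\delta(R)\epsilon^{-2\gamma}+C\epsilon^{2m-2\gamma}\big]+CR^{2\gamma-2m}.
\label{err}
\end{equation}
Now apply $L_R$ to $B^1_k$ with the first test function. For even $k$, both terms
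in Eq.~(\ref{disp}) have $n=0$ and their weights add up to $\mu_k$. So
$L_R[B^1_k]$ equals $\int d\mu_k\,\varphi(b/R)$ up to errors bounded by
Eq.~(\ref{err}). It is also $O(R^{-2\gamma})$, by Eq.~(\ref{mellin}).

This test function is nonnegative, and it exceeds a positive constant for $b>R$.
Choosing $\epsilon$ small and then $R$ large, we obtain
$R^{2\gamma}\mu_k(b>R)\le C+V(R)/2$. Hence $V$ is bounded. Letting $R\to\infty$ and
then $\epsilon\to0$ in Eq.~(\ref{err}) proves Eq.~(\ref{replace}).

(ii) By (A2), $B^i_k$ is bounded, so $\gamma'>0$. Use a test function with $n=0$.
Its measure annihilates every $q^{2j}$ with $j<m$, so Eq.~(\ref{taylor}) holds for
all kernels. Integrating it gives $L_R[B^i_k]=O(R^{-2\gamma})$. This contradicts
Eq.~(\ref{mellin}) with exponent $\gamma'$. \hfill$\square$

\section{Results}

For $D>3$ define
\begin{equation}
\kappa_2=\frac{D-1}{D-2},\qquad
\kappa_4=\frac{D(D-1)}{(D-2)(D-3)},\qquad
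\omega=\frac{\kappa_2^2}{\kappa_4}=\frac{(D-1)(D-3)}{D(D-2)}<1 .
\end{equation}
For $\gamma=D-2$ we have $\kappa_2=-c_2$ and $\kappa_4=c_4$.

\medskip\noindent\textbf{Theorem.} \emph{Assume (A1)--(A3), and that some exchange
has $J\ge2$.}
\begin{itemize}
\item[(a)] \emph{The only exchange of degree $D$ with $J\ge2$ has $J=2$. If $D>2$,
every exchange with $J\ge2$ satisfies $D'\ge D+J-2$; and if any spin $J\ge3$
occurs, then arbitrarily high spins occur.}
\item[(b)] \emph{Either $W=X=Y=0$, or else $D>3$, $W>0$ and}
\begin{equation}
\boxed{\ 2N\ \ge\ \kappa_4W+\omega\frac{|Y|^2}{W}+\Big|X-\omega\frac{Y^2}{W}\Big|\ }
\label{main}
\end{equation}
\emph{In both cases $N>0$.}
\item[(c)] \emph{Conversely, let $N>0$. Suppose either that $D>1$ and $W=X=Y=0$,
or that $D>3$, $W>0$, Eq.~(\ref{gram}) holds and Eq.~(\ref{main}) holds strictly.
Then some amplitude obeying (A1)--(A3) has this leading spin-2 exchange. Any
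spin-0 exchange with $D_0>1$ and $|a'|\le a$ can be added to it.}
\end{itemize}

\subsection{The spin of the leading exchange}

If $D\le2$, part (a) follows from Eq.~(\ref{integrable}), because positivity makes
$\alpha$ or $\beta$ nonzero for an exchange of degree $D$.

Let $D>2$ and $\gamma=D-2$. No nonanalytic term of $B^1_2$ has an exponent below
$\gamma$. Part (i) of the Lemma and $\mu_k\le\mu_2$ then give
$\mu_k(b>R)=O(R^{-2\gamma})$ for all $k\ge2$.

Suppose an exchange with $J\ge2$ had $D'-J<\gamma$. Among the exchanges of spin at
least $J$, take those of lowest degree $D''$, and among these take the highest spin
$J''$. Then the leading nonanalytic term of some $B^i_{J''}$ is a nonzero multiple
of $\Delta_{D''-J''}$. Since $D''-J''\le D'-J<\gamma$, this contradicts part (ii)
of the Lemma. Thus $D'\ge D+J-2$, and $D'=D$ forces $J=2$.

Suppose next that there were a highest spin $J\ge3$. Since $2J-2>J$, the expansion
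of $B^1_{2J-2}$ has no nonanalytic terms. By part (i), $\mu_{2J-2}(b>R)$ falls
faster than any power. The Cauchy--Schwarz inequality gives
\[
\mu_J(b>R)^2\le\mu_2(b>R)\,\mu_{2J-2}(b>R),
\]
so $\mu_J(b>R)$ also falls faster than any power. By part (ii), no $B^i_J$ has a
nonanalytic term. This contradicts the presence of spin $J$ and proves (a).

\subsection{The bound on helicity flip}

If $W=0$, positivity gives $X=Y=0$, and then $N>0$ because the exchange is nonzero.
Let $W>0$. Equation (\ref{integrable}) gives $D>3$, so $\gamma=D-2>1$.

By (a) and Eq.~(\ref{lead}), the coefficients of $\Delta_\gamma(t)$ in $B^1_2$,
$B^4_2$, $B^2_2$ and $B^5_2$ are $N$, $W$, $X$ and $-Y$. Their kernels have
$n=0,4,0,2$. The polynomial parts of $B^4_2$ and $B^5_2$ are divisible by $t^2$ and
$t$, because of the kinematic factors in $\Phi_4$ and $\Phi_5$. We can therefore
smear all four sum rules with the \emph{same} function $\varphi=b^{2m}e^{-b^2}$,
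each through the Hankel transform of its own order. Write
\[
\langle F\rangle=\lim_{R\to\infty}\frac{2R^{2\gamma}}{\pi I_\gamma}
\sum_J\int_1^\infty\frac{ds}{s^3}\,F_J(s)\,\varphi(b/R).
\]
Equations (\ref{disp}), (\ref{mellin}) and (\ref{replace}) show that the following
limits exist:
\begin{equation}
\langle\alpha+\beta\rangle=2N,\qquad
\langle(-1)^J\beta\rangle=\kappa_4W,\qquad
\langle\xi\rangle=X,\qquad
\langle\upsilon\rangle=\kappa_2Y .
\label{rules}
\end{equation}

For real $\chi$ and $-1\le r\le1$, consider
\[
Q_J=\alpha_J+\beta_J+(2r^2-1)(-1)^J\beta_J+\Real(\xi_Je^{2i\chi})
-4r\Real(\upsilon_Je^{i\chi}).
\]
By Eq.~(\ref{pos}), $Q_J=2\sum[\Real(we^{i\chi})-rv]^2$ for even $J$, and
$Q_J=2(1-r^2)\beta_J$ for odd $J$. Both are nonnegative, so
\begin{equation}
2N+(2r^2-1)\kappa_4W+\Real(Xe^{2i\chi})-4r\kappa_2\Real(Ye^{i\chi})\ge0 .
\label{family}
\end{equation}

If $N<\kappa_4W$, choose $r=\kappa_2\Real(Ye^{i\chi})/(\kappa_4W)$. This is
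allowed, because $|Y|^2\le NW$ gives $r^2<\omega<1$. Equation (\ref{family})
becomes
\[
2N-\kappa_4W-\omega|Y|^2/W+\Real\big[(X-\omega Y^2/W)e^{2i\chi}\big]\ge0 ,
\]
and minimizing over $\chi$ gives Eq.~(\ref{main}).

If $N\ge\kappa_4W$, Eq.~(\ref{main}) already follows from Eq.~(\ref{gram}). To see
this we use two elementary facts:
\begin{gather}
\tau|Y|^2/N+|X-\tau Y^2/N|\le W+2(\tau-1)|Y|^2/N\le(2\tau-1)W\qquad(\tau\ge1),
\label{tri}\\
\kappa_4+1-2\kappa_2^2=\frac{2(2\gamma+1)}{\gamma^2(\gamma-1)}>0 .
\label{kap}
\end{gather}
The first is the triangle inequality combined with Eq.~(\ref{gram}). Take
$\tau=\omega N/W\ge\kappa_2^2>1$. The right side of Eq.~(\ref{main}) is then at most
$(\kappa_4-1)W+2\omega N$. This is less than $2N$, since
$2(1-\omega)N\ge2(\kappa_4-\kappa_2^2)W>(\kappa_4-1)W$. Part (b) is proved.

\subsection{Amplitudes that fill the allowed region}

We multiply each exchange by a form factor modeled on the $stu$-pole amplitude of
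Ref.~\cite{CHVD}. Take $M^2>\Lambda^2>s_0$ and $\gamma=D-2$, and define
\begin{gather*}
\Psi_s=\frac{M^4}{(M^2-t)(M^2-u)},\qquad
G_s=\Psi_s\int_0^{\Lambda^2}\frac{y^\gamma\,dy}{y-s},\\
H_s=s^2\Psi_s\int_0^{\Lambda^2}\frac{y^{\gamma-2}(y^2/6-tu)}{y-s}\,dy ,
\end{gather*}
together with their cyclic images. For constants $\eta,h\ge0$, set
\begin{align}
\Phi_1&=WH_s+s^2\Big\{G_t\Big[N+\eta\frac{u-s}{2M^2}\Big]+(t\leftrightarrow u)\Big\}
+\frac{h\,s^2}{(M^2-s)(M^2-t)(M^2-u)},\nonumber\\
\Phi_2&=X\sum_{\rm cyc}H_s,\qquad
\Phi_5=Ystu\sum_{\rm cyc}\Psi_s\int_0^{\Lambda^2}\frac{y^{\gamma-1}\,dy}{y-s}.
\label{model}
\end{align}
If $W=0$, the $W$, $X$ and $Y$ terms are omitted. These amplitudes are crossing
symmetric, have the right kinematic factors, and are $O(s)$ at fixed $t$. For
$\gamma>0$ they are finite at $t=0$. Expanding in $1/M^2$ gives (A3), with the
prescribed leading exchange. It remains to check positivity on the cut
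$0<s<\Lambda^2$ and at the pole $s=M^2$.

\emph{The cut.} For $\eta=0$, the absorptive part is that of Eq.~(\ref{lead})
multiplied by
\[
\Psi_s=M^4\big/\big[M^4+M^2s+s^2(1-z^2)/4\big].
\]
This is a power series in $z^2$ with positive coefficients. By the Clebsch--Gordan
series,
\[
z\,d^J_{\lambda\lambda'}=\sum_{J'}
\langle J\lambda\,10|J'\lambda\rangle\langle J\lambda'\,10|J'\lambda'\rangle\,
d^{J'}_{\lambda\lambda'},
\]
multiplication by $z$ keeps the helicity matrices of the partial waves positive
semidefinite. The $\eta$ term adds to $\Abs\Phi_3$ a positive multiple of
$z\Psi_sd^2_{22}$, which only increases the $\beta_J$. So positivity holds on the
cut.

\emph{The pole, at large $J$.} Put $x=-t/M^2$. The residue of each $t$-channel term
has the form
\[
x^{n/2}(1-x)^{n'/2}\big[f(x)\Delta_{\gamma-n/2}(-x)+g(x)\big],
\]
with $f$ and $g$ analytic on $[0,1]$. Up to a common positive factor, the
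coefficients of $\Delta_\gamma(t)$ at $t=0$ in
$\Phi_1,\Phi_3,\Phi_4,\Phi_2,\Phi_5$ are $N-\eta$, $N+\eta$, $W$, $X$ and $-Y$. We
project with the standard integral
\[
\int_0^1dx\,x^p(1-x)^{n'}P_l^{(n,n')}(1-2x)
=\frac{\Gamma(p+1)\,\Gamma(l+n'+1)\,\Gamma(l+n-p)}{l!\,\Gamma(n-p)\,\Gamma(l+n'+p+2)} .
\]
Setting $p=\gamma+n/2$ shows that the projection of $\Delta_\gamma(-x)(1-x)^{n'/2}$
on $d^J_{\lambda\lambda'}$ is $c_n\Gamma(1+\gamma)^2J^{-2\gamma-2}[1+o(1)]$. For
integer $\gamma$ one takes the limit.

Higher terms in the Taylor series of $f$ are suppressed by powers of $J^{-2}$.
After enough of them are removed, the rest is as smooth as we wish, and its Jacobi
coefficients are negligible. The $u$-channel terms follow from $t\leftrightarrow u$
and carry a factor $(-1)^J$. Therefore, with $F_J$ a positive multiple of
$J^{-2\gamma-1}$,
\begin{align*}
(\alpha_J,\beta_J,\xi_J,\upsilon_J)&=F_J\big[(2N-2\eta,\ N+\eta+\kappa_4W,\ 2X,\ 2\kappa_2Y)+o(1)\big]
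&&(J\text{ even}),\\
\beta_J&=F_J\big[N+\eta-\kappa_4W+o(1)\big]&&(J\text{ odd}).
\end{align*}
By Eq.~(\ref{pos2}), all sufficiently high partial waves are positive if
\begin{equation}
N+\eta>\kappa_4W,\qquad
N-\eta>\tau\frac{|Y|^2}{N}+\Big|X-\tau\frac{Y^2}{N}\Big|,\qquad
\tau=\frac{2\kappa_2^2N}{N+\eta+\kappa_4W}.
\label{need}
\end{equation}

We now choose $\eta$. If $W=0$, take $\eta=0$. If $N\le\kappa_4W$, then at
$\eta=\kappa_4W-N$ the second condition is exactly the strict form of
Eq.~(\ref{main}). A slightly larger $\eta$ satisfies both conditions. If
$\rho=N/W>\kappa_4$, take $\eta=0$, so that $\tau>1$. By Eq.~(\ref{tri}) it suffices
that $\rho>2\tau-1$, that is, $(\rho+1)(\rho+\kappa_4)/\rho>4\kappa_2^2$. The left
side is at least $2(\kappa_4+1)$, so this follows from Eq.~(\ref{kap}).

\emph{The pole, at the remaining finitely many $J$.} The $h$ term has residue
$4h/(9-z^2)$ in $\Phi_1$ and $4h\,d^2_{22}/(9-z^2)$ in $\Phi_3$. By the
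Clebsch--Gordan series, it adds a strictly positive amount to $\alpha_J$ for every
even $J$, and to $\beta_J$ for every $J\ge2$. It does not change $\xi_J$ or
$\upsilon_J$. For large enough $h$, all partial waves are therefore positive.

Finally, a spin-0 exchange is included by adding $aS(s)$ to $\Phi_1$ and
$a'\sum_{\rm cyc}S(s)$ to $\Phi_2$, where
$S(s)=s^2\int_0^{\Lambda^2}dy\,y^{D_0-2}/(y-s)$. These terms are $O(s)$ at fixed $t$
and are positive for $|a'|\le a$. This proves (c).

\subsection{Consequences}

\emph{Operators that cannot act alone.} The two couplings of Ref.~\cite{CCY} lie in
the allowed region. Every other exchange with $J\ge2$ requires a stress-tensor
coupling of equal or lower degree. A Weyl-type operator, or an operator of rank
$\ell\ge3$ coupled to the spin-$\ell$ photon current, therefore cannot be the only
portal. No choice of contact terms changes this. For $D>2$, part (a) also shows that
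the rank-$\ell$ operator must have dimension $d\ge D$.

\emph{Conformal sectors.} The condition $N>0$ requires a hidden operator of dimension
$D$ that couples to the photon stress tensor and creates spin-2 states. In a unitary
conformal theory, it is either a $(1,1)$ primary, with $D\ge4$, or a descendant of a
primary $(j,\bar\jmath)$ with $j+\bar\jmath\ge2$, whose dimension is at least $3$
\cite{Mack}. In both cases $D\ge4$. Thus a Weyl-type operator with $3<d<4$ cannot
couple to $F_{\mu\nu}F_{\rho\sigma}$, although conformal unitarity allows it to exist.
This should be compared with the bounds on chiral operators that follow from the
averaged null energy condition \cite{CD}. Our argument does not assume that the
hidden sector has a stress tensor.

\emph{Polarized absorption.} By the optical theorem, the leading cross sections for
producing spin-2 unparticle states satisfy
\begin{equation}
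\frac{\sigma(\gamma_+\gamma_+\to\U_{J=2})}{\sigma(\gamma_+\gamma_-\to\U_{J=2})}
=\frac{W}{6N}\ \le\ \frac{(D-2)(D-3)}{3D(D-1)}\qquad(D>3),
\label{ratio}
\end{equation}
and the ratio vanishes for $D\le3$. The bound is approached with $X=Y=0$. The same
ratio governs the absorptive parts of the elastic amplitudes, which receive nothing
from contact terms.

If all helicities couple to a single spin-2 continuum, then
$(W,N,X,Y)=(|w|^2,v^2,w^2,vw)$. Equation (\ref{main}) becomes
$2N-\kappa_4W\ge\max\{W,\,2\omega N-W\}$. The second alternative is the stronger
condition and gives
\begin{equation}
W/N\le(D-3)/D .
\label{single}
\end{equation}
Table \ref{tab} lists these limits.

\begin{table}[h]
\caption{\label{tab}Optimal upper limits on helicity-flip couplings.}
\begin{tabular}{l|ccccc}
\hline
$D$ & $7/2$ & $4$ & $5$ & $6$ & $\infty$\\
\hline
$W/N$, any sector & $6/35$ & $1/3$ & $3/5$ & $4/5$ & $2$\\
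$W/N$, single continuum & $1/7$ & $1/4$ & $2/5$ & $1/2$ & $1$\\
Absorption ratio (\ref{ratio}) & $1/35$ & $1/18$ & $1/10$ & $2/15$ & $1/3$\\
\hline
\end{tabular}
\end{table}

\emph{An independent check.} A pair of free photons is itself a scale-invariant
continuum, with $D=4$. Consider the contact amplitudes $\Phi_1=g_2s^2$ and
$\Phi_2=f_2(s^2+t^2+u^2)$. Their one-loop logarithms are given in Eqs.~(1.7) and
(1.8) of Ref.~\cite{HHKMP}. They have the form (\ref{lead}), with
\[
N=\frac{g_2^2}{80\pi^2},\qquad W=\frac{f_2^2}{240\pi^2},\qquad X=Y=0 .
\]
Since $\kappa_4=6$, Eq.~(\ref{main}) reads $f_2^2\le g_2^2$. This is exactly the known
optimal positivity bound on $f_2/g_2$, which is normally derived from forward
scattering at tree level. The agreement checks both $\kappa_4$ and the factor of $2$
in Eq.~(\ref{main}).

\section{Conclusions}

We have determined the leading contribution of an arbitrary scale-invariant sector to
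photon-photon scattering. It is given by Eq.~(\ref{lead}), with coefficients that obey
the positivity condition (\ref{gram}) and the causality condition (\ref{main}). Apart
from the boundary of the latter, these conditions are also sufficient. Higher spins
enter only at higher degree. Helicity flip can occur at leading order, but only for
$D>3$ and within limits fixed by $D$ alone.

The result assumes that the continuum extends to zero mass, that it couples to photon
pairs and is treated at second order, and that gravity is absent. If scale invariance
ends at a small mass, the limit $R\to\infty$ is unavailable, and we have not bounded
the resulting corrections. Optimality is meant with respect to (A1)--(A3). We do not
claim that each amplitude (\ref{model}) comes from a local field theory, and a specific
hidden sector may obey stronger limits. Within these assumptions, a polarized signal
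that violates Eq.~(\ref{ratio}) cannot be due to any unparticle.

\end{document}
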